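# Proof of a first order inverse transition in 3D short-range spin-glass models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that three-dimensional spin-1 models with random nearest-neighbor ±1 couplings have a line of first order transitions across which heating turns a dilute paramagnet into a dense phase of higher entropy. The line extends to arbitrarily low temperature. For independent symmetric couplings we treat the cubic lattice with a strong biquadratic term, and the plain Blume-Capel Hamiltonian on a decorated cubic lattice. For the weakly frustrated Blume-Capel model on the cubic lattice we also prove that the dense phase is frozen. The main tool is a coexistence criterion that needs neither a symmetry between the phases nor any knowledge of their internal structure.

---

***Introduction.*** In an inverse transition a fluid solidifies when it is heated. If the solid is amorphous one speaks of inverse freezing. Spin-1 systems, in which $s=0$ is a noninteracting state, are the standard models [1], and the mean-field Blume-Capel spin glass shows the effect along a line of first order phase transitions (FOPT) [2]. A renormalization study on a hierarchical lattice found no first order spin-glass boundary [3]. Paoluzzi, Leuzzi and Crisanti then found both the FOPT and its inversion on the cubic lattice, by simulating the coexistence region at linear sizes up to 15 [4,5]. We know of no proof of such a transition in a short-range spin-glass model.

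Small sizes cannot settle the question, because disorder may round a FOPT on very long scales, as happens in two dimensions [6]. In three dimensions, coexistence was proved for the random field Ising model [7]. The short proof of Ding and Zhuang [8] and its generalization [9] need a symmetry that exchanges the phases. Zahradník's random version of Pirogov-Sinai theory [10] drops the symmetry, but concerns weak perturbations of finitely many periodic ground states. A dense spin glass competing with an empty paramagnet fits neither scheme. It is not even known whether such a dense phase is ordered [11].

We give a criterion that avoids both restrictions (Theorem 1). We then use it to prove the FOPT and its inversion, in the thermodynamic limit, for three models (Theorem 2). Each differs from the model of Ref. [4] in one ingredient. The parameter point simulated there is not covered.

***The model.*** Let $s_x\in\{0,\pm1\}$, $n_x=s_x^2$, and

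$$
\mathcal H=-\sum_{(xy)}J_{xy}s_xs_y-K\sum_{(xy)}n_xn_y+D\sum_x n_x ,\tag{1}
$$

where each nearest-neighbor pair is counted once. The lattice is periodic with $N=L^3$ cells, and $L\to\infty$ through powers of two.

We write $J_{xy}=\xi_x\xi_y\tau_{xy}$, with independent signs $\xi$ and $\tau$. The $\xi_x$ are uniform, and $\tau_{xy}=-1$ with probability $p$. Each coupling is thus a symmetric sign, and $p$ controls the frustration. At $p=1/2$ the couplings are independent. Ref. [4] has $p=1/2$ and $K=0$ on the cubic lattice. Our cases are the following.

| Case | Lattice | $K$ | $p$ |
|---|---|---|---|
| I | cubic | large | $1/2$ |
| II | decorated cubic | $0$ | $1/2$ |
| III | cubic | $0$ | small, positive |

In case II each cubic bond is replaced by $M$ parallel paths of two bonds, with $M$ even and large. The midpoints carry spins too, and the original sites are called hubs.

The density is $\rho=N^{-1}\sum_x n_x$, and the overlap of two replicas is $q=N^{-1}\sum_xs_x^{(1)}s_x^{(2)}$. The substitution $s_x\to\xi_xs_x$ preserves both, as well as the free energy, so we set $\xi\equiv1$ in the proofs.

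The symbols $\mathbb E$ and $\mathbb P$ refer jointly to disorder and thermal noise. The mean free energy and entropy per cell are $f_L$ and $\sigma_L$. Shannon entropy is denoted by $S$, so that $N\sigma_L=S(s\mid J)$. Positive constants $c,C$ may change from line to line.

***Characterization of the first order transition.*** The free energy per cell converges, in probability and in mean, to a nonrandom concave function $f(T,D)$ [12]. By the exponential Chebyshev inequality, $\rho$ then lies, with probability tending to one, in any neighborhood of the interval between the one-sided derivatives $\partial_D^\pm f$.

Suppose that, for some $\delta<1/4$ and all $D$ in an interval,

$$
\limsup_{L\to\infty}\mathbb E\,\mathrm{dist}\big(\rho,\{0\}\cup[1,\infty)\big)\le\delta .\tag{2}
$$

Where $\partial_Df$ exists, it is then either at most $\delta$ (*dilute*) or at least $1-\delta$ (*dense*). It is also nonincreasing. If both alternatives occur, there is therefore a unique $D_c(T)$ at which it jumps across the gap. The system is dense for $D<D_c$ and dilute for $D>D_c$.

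Suppose next that, near the line, $\liminf\sigma_L\ge\sigma_+$ on the dense side and $\limsup\sigma_L\le\sigma_-$ on the dilute side, with $\Delta=\sigma_+-\sigma_->0$. The function $f_L$ is concave with gradient $(-\sigma_L,\mathbb E\rho)$. Any two points $(T,D)$ and $(T',D')$ thus obey

$$
(\sigma_L-\sigma_L')(T'-T)\le(\mathbb E\rho-\mathbb E\rho')(D'-D).
$$

Take $T<T'$ and put the two points on opposite sides of the line, in either order. Let $L\to\infty$ and then let the points approach the line. This gives an integrated Clausius-Clapeyron relation,

$$
\frac{\Delta}{\rho_{\max}}\le\frac{D_c(T')-D_c(T)}{T'-T}\le2\rho_{\max}\log3 ,\tag{3}
$$

where $\rho_{\max}$ is the number of spins per cell.

On the dilute side we use subadditivity of entropy. A spin with mean occupation at most $\delta$ contributes at most

$$\psi(\delta)=-\delta\log(\delta/2)-(1-\delta)\log(1-\delta).$$

***Dominance of a single phase.*** Consider spins with finitely many values on the periodic cubic lattice. Give each value $s$ a *label* $\ell(s)$, allowing different values to share a label. With bonds oriented along the positive axes, let

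$$
H=\sum_xv(s_x)+\sum_{e=(xy)}h_e,\qquad h_e=u(s_x,s_y)+w(\omega_e,s_x,s_y).
$$

The $\omega_e$ are independent and identically distributed, with finitely many values. The potential $v$ is arbitrary. Assume that $u=0$ when the two labels agree and $1\le u\le4$ otherwise. Assume also that

$$
|w(\omega_e,\cdot,\cdot)|\le X_e=X(\omega_e),\qquad \mathbb E\,e^{X_e^2/t}\le2,\qquad 0<T\le t.\tag{4}
$$

The ratio $w/T$ is unrestricted, so the spins sharing a label may be deep in a glassy regime.

Let $a^*$ be the most frequent label of a configuration, with ties broken in a fixed order. A site is *wrong* if its label is not $a^*$. Clusters are nearest-neighbor connected components, and distances are in the maximum norm.

**Theorem 1.** *There are $t_0>0$ and a positive nondecreasing function $g(r)\to\infty$, depending only on the number of labels, such that for $t\le t_0$ and every $r\ge0$*

$$
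\limsup_{L\to\infty}\mathbb P(x\text{ lies in a cluster of wrong sites of diameter}\ge r)\le e^{-g(r)/t}.
$$

The proof fills the next two sections. We first erase isolated droplets. We then assemble single-phase trial states from the remaining domains of many independent samples. If domain walls were frequent, these states would violate the Gibbs variational principle.

We need two standard entropy bounds. First, let $(Z_\alpha)$ be a finite family of random variables with $\mathbb Ee^{Z_\alpha}\le1$, and let $\hat\alpha$ be any random index, with law $P$. Then

$$
\mathbb EZ_{\hat\alpha}\le S(\hat\alpha).\tag{5}
$$

Indeed, Jensen's inequality gives $\mathbb E[Z_{\hat\alpha}+\log P(\hat\alpha)]\le\log\sum_\alpha P(\alpha)\mathbb Ee^{Z_\alpha}\le0$.

Second, let $A\subset U$ be random sets with $\mathbb E|A|\le\alpha$ and $\mathbb E|U|\le\beta\alpha$. Then

$$
S(A\mid U)\le\alpha\,[1+\log(1+\beta)].\tag{6}
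$$

This follows by comparison with the law that selects each element of $U$ independently with probability $1/(1+\beta)$.

***Removal of isolated defects.*** We adapt the decomposition of errors into islands due to Gács [13]. Set

$$R_0=1,\qquad r_i=8R_{i-1},\qquad R_i=2^{i+4}r_i .$$

These numbers are powers of two, and $\log R_i=O(i^2)$. A *defect* of a label field is a site that has a neighbor with a different label. Start from $m^0=\ell(s)$, and let $B_i$ be the defect set of $m^i$.

At step $i$, join points of $B_{i-1}$ at distance at most $R_i$. A resulting component of diameter at most $r_i$ is an *island*. Let $Q$ be the smallest box containing it. The *shell* of $Q$, made of the sites at distance one, is connected and free of defects, so it carries a single label. Assign this label to all of $Q$.

Doing so for every island defines $m^i$, and $B_i$ is $B_{i-1}$ with the islands removed. The construction commutes with translations. Stop at a step $k$ with $R_k\le L/8$, and write $m=m^k$, $B=B_k$.

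**Lemma 1.**

(a) *$m=\ell(s)$ on $B$.*

(b) *For each label $a$, at most a fraction $\delta_0=1/448$ of the sites with $m_x=a$ have $\ell(s_x)\ne a$.*

(c) *For $k\ge1$, if $\ell(s)\neq a$ on a connected set of diameter greater than $r_k$, then $m\ne a$ on that set.*

(d) *For $i\le k$, let $Y_i$ be the set of dyadic cubes of side $R_i$ that meet $B$. Then $|Y_i|\le125\cdot2^{-i}|B|$.*

*Proof.* (a) A surviving defect never lies in one of the boxes.

(b) Suppose the last box containing $x$ is $Q$, used at step $i$. Let $Q^+$ be its $R_i/4$-neighborhood. After step $i$ this set has no defects, so it carries the single label $m_x$. A later box that meets $Q^+$ misses $x$, so its shell also meets $Q^+$, and it assigns the same label. Hence $m\equiv m_x$ on $Q^+$.

The sets $Q^+$ of one step are disjoint, and $|Q|/|Q^+|\le(4r_i/R_i)^3=8^{-i-2}$. Summing over $i\ge1$ gives $\delta_0$.

(c) Whenever the set meets a box it also meets the shell. By induction on the steps, the label assigned is never $a$.

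(d) We claim that the ball of radius $2R_i$ about any $x\in B$ contains at least $2^i$ points of $B$. This is clear for $i=0$.

At step $i\geq1$ the component of $x$ has diameter greater than $r_i$. It therefore contains a point $y$ with $r_i/2<|x-y|\le r_i/2+R_i$. This component stays joined to $x$ at all later steps, so $y\in B$. The balls of radius $2R_{i-1}=r_i/4$ about $x$ and $y$ are disjoint and lie within $2R_i$ of $x$. The claim follows by induction.

Now pick one point of $B$ in each cube of $Y_i$. Any site is within $2R_i$ of at most $5^3$ of the picked points, which gives the bound. ∎

Let $\Gamma$ be the set of bonds across which $m$ changes, so that $|B|\le2|\Gamma|$. Put

$$
b=\mathbb E|\Gamma|,\qquad\epsilon_k=\frac b{3N},\qquad\lambda=\log(e/\epsilon_k).
$$

Our aim is an upper bound on $\epsilon_k$, so we may assume $b>0$. Fix a label $a$ and let $V=\{x:m_x=a\}$. Following Fisher, Fröhlich and Spencer [14], for $2^j\le L$ let $V_j$ be the union of the dyadic cubes of side $2^j$ that are at least half filled by $V$.

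**Lemma 2.** *We have $\mathbb E|V\triangle V_j|\le C2^jb$, and*

$$
S(m)\le C(1+b+2^{-k}b\lambda),\qquad
S(V_j)\le C+Cb\big[(j+1)^24^{-j}+\min(2^{-k},4^{-j})\,\lambda\big].
$$

*Proof.* In a box $Q$ with sides at most $R$, the discrete $L^1$ Poincaré inequality gives

$$
\min(|Q\cap V|,|Q\setminus V|)\le CR\,|\Gamma\cap Q| .\tag{7}
$$

Summing over dyadic cubes gives the first bound.

Next apply (7) to the union of the two cubes sharing a boundary face of $V_j$. This union contains at least $c4^j$ bonds of $\Gamma$. Hence $V_j$ has on average at most $C4^{-j}b$ boundary faces, and each belongs to a cube that meets $B$. These faces and one further bit determine $V_j$.

By (6) and Lemma 1(d),

$$
S(Y_k)\le C2^{-k}b(k+\lambda),\qquad S(Y_i\mid Y_{i+1})\le C(i+1)2^{-i}b .
$$

Therefore

$$S(Y_i)\le Cb\,[(i+1)2^{-i}+2^{-k}\lambda].$$

The field $m$ is determined by $B=Y_0$ and its labels on $B$, or by one label if $B$ is empty. This gives the bound on $S(m)$.

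If $2j\le k$, first specify $Y_{2j}$. This leaves at most $6R_{2j}^3|Y_{2j}|$ candidate faces. By (6), choosing among them costs at most $C(j+1)^24^{-j}b$. If $2j>k$, apply (6) to the set of all $3N8^{-j}$ faces, at cost at most $C4^{-j}b\lambda$. ∎

***Exchange of regions between samples.*** The geometry below is Matheron's dead leaves construction [15]. Comparing the system with one whose disorder has been modified is the idea of Ref. [8].

Fix a label $a$ with $\theta=\theta_a=\mathbb P(m_x=a)>0$. Draw independent samples $(\omega^\nu,s^\nu)$, $\nu=1,2,\dots$, of the disorder and the equilibrium spins. Let $V^\nu$ be the set $V$ of sample $\nu$. Almost surely the sets

$$A^\nu=V^\nu\setminus(V^1\cup\dots\cup V^{\nu-1})$$

partition the lattice.

Define $\tilde s^a=s^\nu$ on $A^\nu$, and $\tilde\omega^a=\omega^\nu$ on bonds with both ends in $A^\nu$. On the remaining bonds, the *seams*, use fresh independent disorder.

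Let $F(\omega)=-T\log\sum_se^{-H/T}$. The variational principle gives

$$
\mathbb EF(\tilde\omega^a)\le\mathbb EH(\tilde\omega^a,\tilde s^a)-T\,S(\tilde s^a\mid\tilde\omega^a).\tag{8}
$$

For the original pair $(\omega,s)$ the same relation holds with equality. We estimate the three terms of (8) in turn.

*Entropy.* Order the sites. Let $\chi_x(\omega,m)\geq0$ be the conditional entropy of $s_x$ given the earlier spins, in the Gibbs measure conditioned on $m$. By the chain rule, the spins in any set $A$ have entropy at least $\sum_{x\in A}\chi_x$, with equality for the whole lattice.

Condition on the fresh disorder and on the disorder and label field of every sample. This can only lower the entropy. It fixes the sets $A^\nu$ and leaves the $s^\nu$ independent. Thus

$$
S(\tilde s^a\mid\tilde\omega^a)\ge\sum_{\nu\ge1}(1-\theta)^{\nu-1}\sum_x\mathbb E[\chi_x;\,m_x=a].
$$

Multiplying by $\theta_a$ and summing over labels,

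$$
\sum_a\theta_aS(\tilde s^a\mid\tilde\omega^a)\ge S(s\mid\omega,m)\ge S(s\mid\omega)-S(m).\tag{9}
$$

*Energy.* Let $\gamma\in(0,1)$ be a constant to be fixed later, and put $\eta=\gamma+t/\gamma$. Apply (5) to $\sum_{e\in A}(X_e^2/t-\log2)$ and use $X\le\gamma+X^2/\gamma$. For any set of bonds $A$ determined by $m$ we get

$$
\mathbb E\sum_{e\in A}X_e\le\eta\,\mathbb E|A|+\frac t\gamma S(m).\tag{10}
$$

Likewise $\mathbb EX_e\le\eta$.

The spin $\tilde s^a_x$ has the law of $s_x$ given $m_x=a$. The on-site energy is therefore reproduced exactly after averaging over $a$ with weights $\theta_a$.

For a bond $e$, let $\pi$ be the probability that $V$ contains at least one end, and $d_e^a$ the probability that it contains exactly one. Then $\theta\le\pi\le\theta+d^a_e$, and $\sum_{a,e}d_e^a=2b$.

Consider the first sample whose set $V^\nu$ meets $e$. If it contains both ends, it supplies the whole bond. Otherwise $e$ is a seam. The spin at the covered end then has label $a$, by Lemma 1(a). The other spin comes from a later independent sample. By Lemma 1(b) and translation invariance, its label differs from $a$ with probability at most $\delta_0$. The new bond energy $\tilde h_e$ thus satisfies

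$$
\theta\,\mathbb E\tilde h_e\le\frac\theta\pi\,\mathbb E[h_e;\,e\subset V]+d_e^a(4\delta_0+\eta).
$$

Since $h_e\ge-X_e$, replacing $\theta/\pi$ by one costs at most

$$
\Big(1-\frac\theta\pi\Big)\mathbb E[X_e;\,e\subset V]\le\eta\,d_e^a+\frac{t\,S(m)}{\gamma N}.
$$

Here we used $1-\theta/\pi\le\min(1,d_e^a/\theta)$, translation invariance, and (10) for the bonds inside $V$ parallel to $e$.

The terms $\mathbb E[h_e;e\subset V]$, summed over $a$ and $e$, account for all bonds outside $\Gamma$. By Lemma 1(a) and (10), the bonds of $\Gamma$ carry mean energy at least $(1-\eta)b-(t/\gamma)S(m)$. Hence

$$
\sum_a\theta_a\mathbb EH(\tilde\omega^a,\tilde s^a)\le\mathbb EH(\omega,s)-(1-8\delta_0-5\eta)\,b+\frac{Ct}\gamma S(m).\tag{11}
$$

*Disorder.* The law of $\tilde\omega^a$ is not that of $\omega$, because $V$ depends on the disorder. We bound the effect by chaining with entropies [14,16], applied to conditional free energies of the kind used in Ref. [6].

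Let $\omega^{[\nu]}$ be the disorder built from the first $\nu$ samples, with fresh values elsewhere. Condition on the samples before $\nu$, and let $U$ be the set they cover. Before conditioning, each site lies outside $U$ with probability $z=(1-\theta)^{\nu-1}$. We may assume $z>0$.

For a set of sites $W$, keep the bonds already assigned, use $\omega^\nu$ on the bonds inside $W\setminus U$, and average $F$ over fresh disorder on the rest. Call the result $G_W$. Then

$$
\mathbb EF(\omega^{[\nu]})-\mathbb EF(\omega^{[\nu-1]})=\mathbb E(G_{V^\nu}-G_\emptyset).
$$

For fixed $W$ and $W'$, the difference $G_W-G_{W\cap W'}$ is a sum of martingale increments, one for each extra bond revealed. There are at most $6|(W\setminus W')\setminus U|$ of them, each bounded in modulus by $X_e+\mathbb EX_e$.

A centered variable $Z$ with $\mathbb Ee^{Z^2/(4t)}\le2$ satisfies $\mathbb Ee^{\alpha Z}\le e^{C\alpha^2t}$ for all real $\alpha$ [17]. By (4) this applies conditionally to each increment. The Cauchy-Schwarz inequality then gives

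$$
\mathbb E_{\omega^\nu}\,e^{\alpha(G_W-G_{W'})}\le\exp\big(C\alpha^2t\,|(W\triangle W')\setminus U|\big).
$$

Consider the chain $V_0,V_1,\dots,V_{\log_2L}$ of sample $\nu$, with the empty set appended. Apply (5) with the pair $(V_j,V_{j+1})$ as random index. Then average over $U$, which is independent of this pair. For $\alpha>0$,

$$
|\mathbb E(G_{V_j}-G_{V_{j+1}})|\le\frac{S(V_j)+S(V_{j+1})}\alpha+C\alpha tz\,\mathbb E|V_j\triangle V_{j+1}| .
$$

Choose $\alpha=\gamma2^{-3j/2}/(t\sqrt z)$ and insert Lemma 2. At the last step bound the symmetric difference by $L^3$. The sums over $j$ are

$$
\sum_j(j+1)^22^{-j/2}\le C,\qquad\sum_j2^{3j/2}\min(2^{-k},4^{-j})\le C2^{-k/4},\qquad\sum_j2^{3j/2}\le CL^{3/2}.
$$

This is the step that would fail in two dimensions.

Finally sum over $\nu$, using $\sum_\nu(1-\theta)^{(\nu-1)/2}\le2/\theta$. Since $\omega^{[\nu]}=\tilde\omega^a$ for large $\nu$ almost surely, we obtain

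$$
\theta_a\,|\mathbb EF(\tilde\omega^a)-\mathbb EF(\omega)|\le C\eta\,(b+L^{3/2})+\frac{Ct}\gamma2^{-k/4}b\lambda .\tag{12}
$$

*Proof of Theorem 1.* Average (8) with weights $\theta_a$. Insert (9), (11), (12), the bound on $S(m)$, and $T\le t$. The result is

$$
(1-8\delta_0-C\eta)\,b\le\frac{Ct}\gamma2^{-k/4}b\lambda+C\eta L^{3/2}.
$$

Fix $\gamma$, and then $t_0$, so small that the factor on the left exceeds $1/2$. Then either $b\le CL^{3/2}$ or $\lambda\ge c2^{k/4}/t$. Thus, for small $t_0$,

$$
\epsilon_k\le\exp(-c2^{k/4}/t)+CL^{-3/2}.\tag{13}
$$

Take $k_L=\lceil8\log_2\log L\rceil$. Then $R_{k_L}=L^{o(1)}$ and $L\epsilon_{k_L}\to0$. By (7) applied to the whole lattice, the mean fraction of sites where $m^{k_L}$ differs from its most frequent label tends to zero. By Lemma 1(b), that label equals $a^*$ with probability tending to one.

Step $i$ changes at most $Cr_i^3|B_{i-1}|$ sites. For fixed $k$, translation invariance and (13) give

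$$
\mathbb P(m_x^k\ne a^*)\le C\sum_{k<i\le k_L}r_i^3\,\epsilon_{i-1}+o(1)\le\exp(-c2^{k/4}/t)+o(1).
$$

We used $\log r_i=O(i^2)$ and decreased $t_0$ if necessary.

For $k=0$ this bounds the probability that $x$ is wrong. For $k\ge1$, by Lemma 1(c), it bounds the probability that $x$ lies in a wrong cluster of diameter greater than $r_k$. Take $g(r)=c2^{k/4}$, where $k$ is the largest index with $r_k<r$, or $k=0$ if there is none. ∎

***Results.*** We return to the Hamiltonian (1).

**Theorem 2.** *Fix $\delta\in(0,1/8)$. Take $K$ large enough in case I, $M$ large enough in case II, or $p$ small enough in case III. Let $T_0$ and $\Delta$ be as in the table below. There is a function $D_c(T)$ on $(0,T_0]$ with the following properties as $L\to\infty$.*

1. *The density is at least $1-\delta$ for $D<D_c(T)$ and at most $\delta$ for $D>D_c(T)$.*
2. *The dilute phase is paramagnetic: $\mathbb Eq^2\to0$. In case II this is asserted near the line.*
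3. *Near the line, the entropy per cell of the dense phase exceeds that of the paramagnet by at least $\Delta$. The function $D_c$ obeys (3), so it is continuous and strictly increasing.*
4. *In case III the dense phase is frozen: $\liminf\mathbb E|q|\ge1-4\delta$ for all $D<D_c(T)$, while the magnetization vanishes.*

| Case | $T_0$ | $\Delta$ |
|---|---|---|
| I | $c_\delta K$ | $c$ |
| II | $M^{-1/4}$ | $cM^{-3}$ |
| III | $1/[8\log(1/p)]$ | $p^3/40$ |

*Consequently, for every $D$ strictly between $D_c(0^+)$ and $D_c(T_0)$ there is a unique $T_c<T_0$ with $D_c(T_c)=D$. On heating through $T_c$ the paramagnet condenses and absorbs a latent heat of at least $T_c\Delta$ per cell.*

*Proof.* In each case we apply Theorem 1 with $s=0$ as a label of its own, and deduce (2) from the bound at $r=0$. In cases I and III this works for every $D$. Both alternatives then occur, as $D\to\pm\infty$, and item 1 follows.

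Item 2 has a common proof. In the dilute phase $a^*$ is the empty label with probability tending to one. Flipping an occupied cluster leaves (1) unchanged. Hence $|\langle s_xs_y\rangle|$ is at most the thermal probability that $x$ and $y$ lie in the same occupied cluster. Since $\mathbb Eq^2=N^{-2}\sum_{x,y}\mathbb E\langle s_xs_y\rangle^2$, Theorem 1 with $r\to\infty$ gives $\mathbb Eq^2\to0$.

It remains to check the hypotheses and find the entropy gap in each case. For the gap we count degenerate local patterns, an idea that goes back to Ref. [18].

*Case I.* Use the labels $n_x$. We have

$$
\mathcal H=\frac K2\sum_{(xy)}\mathbf 1[n_x\ne n_y]+(D-3K)\sum_xn_x-\sum_{(xy)}J_{xy}s_xs_y .\tag{14}
$$

After dividing $\mathcal H$ and $T$ by $K/2$, condition (4) holds for any $t\ge\max(2T/K,6/K^2)$. For $t\le t_0$ we obtain (2) with $\delta_t=e^{-g(0)/t}$.

Consider a fully occupied $3\times3\times3$ block. Let three of the six bonds at its center be negative and all its other bonds positive. If the six neighbors of the center are aligned, the central spin can be flipped at no cost.

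Suppose they are not aligned. Twelve bond-disjoint paths of length two, avoiding the center, join the six neighbors like the edges of an octahedron. Every nontrivial cut of the octahedron has at least four edges, so at least four positive bonds are broken. The block energy then exceeds that of the all-plus state by at least $8-6=2$.

Now tile a cube of side $165$ with $55^3$ such blocks, joined by positive bonds. This coupling pattern has a fixed probability $\pi_0>0$. If no block is aligned, the interior energy exceeds the all-plus value by at least $2\cdot55^3$. The boundary bonds can recover at most $2\cdot6\cdot165^2=108\cdot55^2$, which is less.

So, whatever the spins outside, the fully occupied cube has at least two ground states. No configuration of its signs has conditional probability above $1/2$. Their conditional entropy is therefore at least $\log2$ at every temperature.

Condition on all the $n_x$ and use the chain rule over disjoint cubes. In the dense phase,

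$$
\liminf\sigma_L\ge165^{-3}\,(\pi_0-165^3\delta_t)\log2 .
$$

In the dilute phase $\limsup\sigma_L\le\psi(\delta_t)$. A small fixed $t$ gives item 3 for $K\ge\sqrt{6/t}$ and $T\le tK/2$.

*Case II.* We sum over the midpoints, which is the decoration transformation [19]. Put

$$
\phi_j=T\log\big[1+2e^{-D/T}\cosh(j/T)\big],\qquad\Phi=\tfrac M2(\phi_2-\phi_0).
$$

A path with couplings $J,J'$ between hubs $x,y$ contributes $-\phi_{|Js_x+J's_y|}$ to the effective energy. Up to a constant, the hubs therefore have the Hamiltonian

$$
\frac{K'}2\sum_{(xy)}\mathbf 1[n_x\ne n_y]+(D-3\Phi)\sum_xn_x-\sum_{(xy)}\hat J_{xy}s_xs_y .\tag{15}
$$

Here $K'=\Phi-2M(\phi_1-\phi_0)$. The $\hat J_{xy}$ are independent, each equal to $\Phi/M$ times a sum of $M$ independent uniform signs.

Let $T\le M^{-1/4}$, and call a quantity *negligible* if it is $O(e^{-cM^{1/4}})$. For $D\ge1.9$, both $M\phi_0$ and $M\phi_1$ are negligible. The function $\Phi$ decreases with $D$. It exceeds 2 at $D=1.9$, because $\phi_2\ge2-D$, and it is negligible at $D=2.1$. We work in the window $1/2\le\Phi\le2$. There $1.9\le D\le2.1$ and $K'\ge\Phi/2$.

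After dividing (15) by $K'/2$, condition (4) holds with $t=8M^{-1/4}$. This uses $\mathbb Ee^{\Sigma^2/(4M)}\le\sqrt2$ for a sum $\Sigma$ of $M$ signs. Let $\rho^h$ be the hub density and $\mu=\min(\rho^h,1-\rho^h)$. By Theorem 1, $\limsup\mathbb E\mu$ is negligible.

Let $\zeta$ be the number per cell of occupied midpoints between two empty hubs. Then $\mathbb E\zeta\le6Me^{-D/T}$. If $\rho^h\le1/2$ we have $\rho\le(6M+1)\mu+\zeta$, and otherwise $\rho\ge1-\mu$. This proves (2) with a negligible right-hand side. By Markov's inequality, $\limsup\mathbb E(1-\rho^h)$ is negligible in the dense phase.

Comparison with the empty and all-plus states bounds the free energy $f^h_L$ of (15) from above, and dropping the first term bounds it from below:

$$
(D-3\Phi)\,\mathbb E\rho^h-3\Phi M^{-1/2}-T\log3\le f_L^h\le\min(0,D-3\Phi).
$$

For large $M$ this excludes the dense phase when $\Phi\le0.6$, and the dilute phase when $\Phi\ge1$. Thus $D_c$ exists and lies inside the window. Item 2 applies, since a large occupied cluster of the decorated lattice contains a large cluster of occupied hubs.

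Because $M$ is even, all six couplings $\hat J$ at a given hub vanish with probability at least $cM^{-3}$. If such a hub is occupied, its sign is uniform given the other hubs. The dense phase therefore has entropy at least $cM^{-3}$ per cell. The entropy of the dilute phase is negligible, so item 3 follows.

*Case III.* Use the three spin values as labels. We have

$$
\mathcal H=\mathcal Q+(D-3)\sum_xn_x,\qquad\mathcal Q=\tfrac12\sum_{(xy)}(s_x-\tau_{xy}s_y)^2\ge0 .
$$

For $2\mathcal H$ take $u=(s_x-s_y)^2$ and $w=2(1-\tau_{xy})s_xs_y$. Condition (4) holds with $t=16/\log(1/p)$, and the bound of Theorem 1 becomes $p^{g(r)/16}$. This gives item 1 for small $p$.

In the dense phase $a^*=\pm1$ with probability tending to one. Two such replicas with wrong fractions $\mu,\mu'$ have $|q|\ge1-2\mu-2\mu'$. Restoring the independent signs $\xi_x$ gives a mean squared magnetization of at most $1/N$. This proves item 4.

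Next we locate the line. Comparison with the empty and all-plus states gives

$$
(D-3)\,\mathbb E\rho-T\log3\le f_L\le\min(0,D-3+6p).
$$

Using this on both sides of the line, we find $-7p-\frac32T\le D_c-3\le\frac32T$. We may therefore restrict to

$$
-8p-2T\le D-3\le2T .\tag{16}
$$

In particular $|D-3|\to0$ as $p\to0$, uniformly in $T\le T_0$.

Fix $r_*$ with $g(r_*)\ge64$. Up to terms vanishing as $L\to\infty$, each of the following events has probability at most $Cp^4$:

- A given site lies in a wrong cluster of diameter at least $r_*$.
- The energy can be lowered by at least $1/2$ by changing spins in a given ball of radius $r_*+4$.

For the second event, condition on the spins outside the ball. Each offending configuration then has probability at most $e^{-1/(2T)}\le p^4$.

In the dilute phase, emptying an occupied cluster of diameter less than $r_*$ lowers the energy by at least $3-|D-3|r_*^3\ge1/2$. The density is thus at most $Cp^4$, and the entropy at most $Cp^4\log(1/p)$.

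For the dense phase, take three consecutive negative bonds on a coordinate line, which we call the axis. Let $(xy)$ be the middle one, and let all other bonds be positive. The all-plus state has $\mathcal Q=6$. Emptying $x$, or $y$, or both, gives $\mathcal Q=5$. We claim that every other finite modification of the all-plus state has $\mathcal Q\ge6$.

To see this, split $\mathcal Q$ into the contributions of coordinate lines. Let $\kappa$ be the number of vacancies on the axis plus twice the number of minus spins on it. The transverse lines through these sites contribute at least $2\kappa$. The axis contributes at least 1, and at least 2 if it has no vacancy, since it carries an odd number of negative bonds. The total from these lines is as follows.

- If $\kappa\ge3$, it is at least 7.
- If $\kappa=2$, it is at least 5. Equality requires two adjacent vacancies touching all three negative bonds, that is, vacancies at $x$ and $y$.
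- If $\kappa=1$, at least one negative bond joins two plus spins, and the total is at least 5. Equality requires the vacancy to be at $x$ or $y$.
- If $\kappa=0$, it is 6.

These contributions are integers. A wrong site off the axis adds at least 1 more, through its own line parallel to the axis. This proves the claim.

The pattern occurs within distance $r_*+4$ of $x$ with probability at least $p^3(1-p)^C$. Suppose it does, and take $a^*=+1$ by symmetry. Suppose also that neither rare event occurs at $x$, at $y$, or at their ten outer neighbors. Then those ten neighbors are all plus.

Indeed, if one were not, reset to plus the wrong clusters meeting these twelve sites, and then empty $x$. No other wrong cluster touches the modified sites. By the claim, the energy would drop by at least $1-C|D-3|\ge1/2$, which is the second rare event.

So, for small $p$, with probability at least $p^3/2$ the pattern occurs and the ten neighbors are aligned and occupied. Given this, the two states of $(s_x,s_y)$ with one vacancy and one aligned spin have equal weight. By the claim and (16), no state has more than $e^2$ times that weight. The conditional entropy of the pair is therefore at least $\log(1+2e^{-2})>1/5$.

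The chain rule over $N/2$ disjoint pairs gives $\liminf\sigma_L\ge p^3/20$. For small $p$ this exceeds the dilute entropy by at least $p^3/40$. ∎

In case I the line can also be located. Let $f_{EA}(T)$ be the free energy of the ±1 Edwards-Anderson model on the cubic lattice, and put $d=D-3K$. Restricting to the empty or the full lattice gives $f\le\min(0,d+f_{EA})$.

Put $\mathcal R=(|d|+6)\delta_t+T\psi(\delta_t)$. On the dilute side, (14) gives $f\ge-\mathcal R$. On the dense side, fill the vacancies with plus spins and use the result as a trial state for the Edwards-Anderson model. This changes the exchange energy by at most 6 per vacancy and loses at most $\psi(\delta_t)$ of entropy per site. Hence $f\ge d+f_{EA}-\mathcal R$.

By continuity both bounds hold at $D_c$. Since $|f_{EA}|\le3+T$, we conclude that

$$
\big|D_c(T)-3K+f_{EA}(T)\big|\le C(1+T)\,\psi(\delta_t),\qquad t=\max(2T/K,\,6/K^2).
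$$

At fixed $T$ the error is exponentially small in $K$. The phase boundary thus traces the free energy of the three-dimensional Ising spin glass.

***Conclusions.*** We have proved, in infinite volume and at arbitrarily low temperature, a density jump, a positive latent heat and an inverted phase boundary in three-dimensional short-range models with frustrated disorder. Cases I and II have exactly the coupling distribution of Ref. [4], and cases II and III have exactly its Hamiltonian. No extra degeneracy is assigned to the interacting states. In cases I and III the entropy gap we exhibit comes from frustration.

There are three limitations.

- The thresholds on $K$, $M$ and $p$ are not explicit, and the point $K=0$, $p=1/2$ on the plain cubic lattice remains supported by simulation only.
- In cases I and II we do not prove that the overlap is nonzero in the dense phase. This is a version of the open problem of Edwards-Anderson order [11], and our results hold however it is resolved.
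- In case III the frozen order is of Mattis type [20], and nothing is claimed about replica symmetry breaking. Coexistence in that case belongs to the perturbative setting of Ref. [10]. The new point there is that any sufficiently small positive amount of frustration makes the transition inverse at low temperature.

---

[1] N. Schupper and N. M. Shnerb, Phys. Rev. Lett. **93**, 037202 (2004).

[2] S. K. Ghatak and D. Sherrington, J. Phys. C **10**, 3149 (1977); A. Crisanti and L. Leuzzi, Phys. Rev. Lett. **95**, 087201 (2005).

[3] V. O. Özçelik and A. N. Berker, Phys. Rev. E **78**, 031104 (2008).

[4] M. Paoluzzi, L. Leuzzi and A. Crisanti, *Thermodynamic first order transition and inverse freezing in a 3D spin-glass*, arXiv:0911.1152.

[5] L. Leuzzi, M. Paoluzzi and A. Crisanti, arXiv:1008.0024.

[6] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[7] J. Z. Imbrie, Commun. Math. Phys. **98**, 145 (1985); J. Bricmont and A. Kupiainen, Commun. Math. Phys. **116**, 539 (1988).

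[8] J. Ding and Z. Zhuang, Commun. Pure Appl. Math. **77**, 37 (2024).

[9] Y. Chen, J. Zhou, R. Liu and H.-J. Zhou, arXiv:2507.11445.

[10] M. Zahradník, in *Phase Transitions: Mathematics, Physics, Biology*, edited by R. Kotecký (World Scientific, 1993). See the account in A. C. D. van Enter, R. Fernández and A. D. Sokal, J. Stat. Phys. **72**, 879 (1993), Appendix B.4.4.

[11] Y. R. Pei, arXiv:2609.22301, discusses the status of this problem; for hierarchical lattices see arXiv:2609.38220.

[12] P. A. Vuillermot, J. Phys. A **10**, 1319 (1977).

[13] P. Gács, J. Comput. Syst. Sci. **32**, 15 (1986); B. Durand, A. Romashchenko and A. Shen, J. Comput. Syst. Sci. **78**, 731 (2012).

[14] D. S. Fisher, J. Fröhlich and T. Spencer, J. Stat. Phys. **34**, 863 (1984).

[15] G. Matheron, *Modèle séquentiel de partition aléatoire* (Centre de Morphologie Mathématique, 1968).

[16] A. R. Asadi, E. Abbe and S. Verdú, *Chaining mutual information and tightening generalization bounds*, NeurIPS (2018).

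[17] R. Vershynin, *High-Dimensional Probability* (Cambridge University Press, 2018), Proposition 2.5.2.

[18] J. E. Avron, G. Roepstorff and L. S. Schulman, J. Stat. Phys. **26**, 25 (1981).

[19] M. E. Fisher, Phys. Rev. **113**, 969 (1959).

[20] D. C. Mattis, Phys. Lett. A **56**, 421 (1976).
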